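\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype,float}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\title{Hermite Configurations and Mordell's Problem in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
In Mordell's problem one maximizes the product of the squared distances between $n$ planar points whose quadratic moment is fixed. The exact answer is known only for $n\le9$. We prove two sharp results that hold for every $n\ge3$. First, let the moment be defined by an arbitrary positive definite form, normalized to $x^2+\alpha y^2$ with $\alpha\ge1$. The zeros of the Hermite polynomial give the global maximum if and only if $\alpha\ge n-1$, and they are then the only maximizer. This extends Schur's discriminant inequality from real numbers to complex numbers, and to points in any dimension, with the best possible weight on the new coordinates. Second, in Mordell's original problem $\alpha=1$, the same configuration has the least product among all stationary configurations. Thus it has the highest energy among all relative equilibria of $n$ identical point vortices. We also show that it is the most unstable equilibrium, and that the normalized stationary values become dense between the two extremes. The proofs rest on an identity for triples of points and use no computer calculation. The isotropic maximum for $n\ge10$ is not determined here.
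\end{abstract}

\section{Introduction and main results}
We study Mordell's problem for an arbitrary positive definite quadratic form on the plane. After a rotation and a change of scale, such a form is $x^2+\alpha y^2$ with $\alpha\ge1$. For points $z_j=x_j+\mathrm iy_j$, $1\le j\le n$, put $N=\binom n2$ and
\begin{equation}\label{objective}
Q_\alpha(z)=\sum_{i=1}^n(x_i^2+\alpha y_i^2),\qquad
\Delta(z)=\prod_{i<j}|z_i-z_j|^2,\qquad
M_n(\alpha)=\max_{Q_\alpha(z)=n}\Delta(z).
\end{equation}
Mordell's original quantity is $M_n=M_n(1)$. Let $h=(h_1,\dots,h_n)$ list the zeros of the Hermite polynomial $H_n$ for the weight $e^{-x^2}$. The real configuration $\mathcal H_n=\sqrt{2/(n-1)}\,h$ satisfies $Q_\alpha=n$ for every $\alpha$, and its value is
\[
m_n=\Delta(\mathcal H_n)=\frac{\Pi_n}{(n-1)^N},\qquad \Pi_n=\prod_{k=1}^nk^k .
\]

\begin{theorem}\label{main}
For every $n\ge3$, the maximum in \eqref{objective} and its maximizers are as stated in Table~\ref{tab:sharp}. In particular, all complex numbers $z_1,\dots,z_n$ satisfy
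\begin{equation}\label{schur}
\prod_{i<j}|z_i-z_j|^2\le m_n\Bigl(\frac1n\sum_{i=1}^n\bigl(x_i^2+(n-1)y_i^2\bigr)\Bigr)^{N},
\end{equation}
and the weight $n-1$ cannot be lowered. The same conclusions hold when the $y_i$ are vectors in $\R^d$, for any $d\ge1$.
\end{theorem}

\begin{table}[H]
\centering
\caption{The maximum and the maximizers for $n\ge3$.}\label{tab:sharp}
\begin{tabular}{ccc}\toprule
Range & Maximum $M_n(\alpha)$ & Maximizers\\\midrule
$\alpha\ge n-1$ & $m_n$ & only $\mathcal H_n$, up to relabeling\\
$1\le\alpha<n-1$ & larger than $m_n$ & never collinear\\\bottomrule
\end{tabular}
\end{table}

The next two results concern the original problem $\alpha=1$. A \emph{stationary configuration} is a critical point of $\Delta$ on the sphere $Q_1=n$ with distinct entries. Its product $\Delta$ is a \emph{stationary value}. The largest stationary value is $M_n$. We determine the smallest one, and the asymptotic range of the others.

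\begin{theorem}\label{least}
For every $n\ge2$, each stationary configuration satisfies $\Delta\ge m_n$. Equality holds only for $\mathcal H_n$, up to rotation and relabeling.
\end{theorem}

\begin{theorem}\label{dense}
For every $n\ge3$ and every $t\in[m_n,M_n]$, some stationary value $D$ satisfies $|\log(D/t)|\le n(13+\log n)$. As $n\to\infty$, the set of $N$th roots of the stationary values converges in Hausdorff distance to $[e^{-1/2},2e^{-1/2}]$.
\end{theorem}

Mordell \cite{mordell} found $M_3$. The five-point case was settled by Wang \cite{wang}, with a second proof by Xu, Dou and Yu \cite{xdy}. Ji, Xu and Yu \cite{jxy} then determined $M_6,\dots,M_9$ by exact elimination and interval arithmetic. Their paper also recounts the contributions of Birch, Chalk and Lin. For large $n$, the work of Sandier and Serfaty \cite{ss} and the recent proof of their lattice conjecture \cite{oai} give $\log M_n$ with an error $o(n)$. For real points, \eqref{schur} is the classical inequality of Stieltjes and Schur \cite{schur,szego}, which is the limiting case $\alpha=\infty$. Theorem~\ref{main} says exactly how far that solution persists toward $\alpha=1$. In physical terms, a line of logarithmic charges in a harmonic trap is the ground state for as long as it is locally stable. The corresponding transition from a line to a zigzag for trapped ions has been studied numerically and by local expansions \cite{schiffer,fishman}.

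Stationary configurations are the relative equilibria of identical point vortices \cite{aref}, whose energy is a negative multiple of $\log\Delta$. They are known to stay away from collisions \cite{qwang}, but complete lists exist only for small $n$ \cite{fs,wang}. Theorem~\ref{least} agrees with those lists. The number $m_5=84375/1024$ is the least of the five values in \cite{wang}, and $m_7=151.332\ldots$ is the least of the twelve values certified in \cite{jxy}. We deduce the theorem from a reverse discriminant inequality for arbitrary complex points, Proposition~\ref{reverse}. For real points that inequality follows from convexity, and it relates the finite free entropy and Fisher information studied in \cite{gss}. The new content is its extension to the plane, where convexity fails.

Several tools are borrowed. The relation between logarithmic forces and the curvature of triples is Melnikov's \cite{melnikov}. At the Hermite zeros, the matrices $L$ and $B$ below are those of the Calogero system \cite{abcop}. In particular, the spectrum of $L$ there is known, and so is the local instability for $\alpha<n-1$. Obtaining a matrix inequality from an unused coordinate is a standard device in rigidity theory and low-rank optimization \cite{connelly,bm}. The main new steps are the pair inequality of Lemma~\ref{pair} and its combination with the weighted identity of Lemma~\ref{weighted}.

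Section~\ref{common} collects the identities used throughout. Section~\ref{maximum} proves Theorem~\ref{main}. Section~\ref{minimum} proves Theorem~\ref{least} and a sharp bound on the instability of vortex equilibria. Section~\ref{between} proves Theorem~\ref{dense}, and Section~\ref{conclusion} states what remains open.

\section{The Hermite configuration and common identities}\label{common}
\subsection{The known facts on the line}
We use two classical results \cite[Secs.~6.7 and 6.71]{szego}. Distinct real numbers satisfy
\begin{equation}\label{stieltjes}
\sum_{j\ne i}\frac1{x_i-x_j}=x_i\qquad(1\le i\le n)
\end{equation}
if and only if they are the zeros of $H_n$. Moreover $\sum h_i^2=N$ and $\Delta(h)=2^{-N}\Pi_n$.

\subsection{Forces and the stationary equations}
Let $p_1,\dots,p_n$ be distinct points in a Euclidean space of dimension at least two. For a family $v=(v_i)$ of numbers, vectors or matrices, write $v_{ij}=v_i-v_j$ and $\|v\|^2=\sum|v_i|^2$. Matrix entries $v_i$ carry the Frobenius norm. Define
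\[
w_{ij}=|p_{ij}|^{-2},\qquad f_{ij}=w_{ij}p_{ij},\qquad F_i=\sum_{j\ne i}f_{ij},\qquad (Lv)_i=\sum_{j\ne i}w_{ij}v_{ij}.
\]
The matrix $L$ is symmetric, and $\langle v,Lv\rangle=\sum_{i<j}w_{ij}|v_{ij}|^2\ge0$. In particular,
\begin{equation}\label{virial}
F=Lp,\qquad \langle p,F\rangle=N .
\end{equation}

The force $F$ is the gradient of $\frac12\log\Delta$. By \eqref{virial}, a planar configuration with $Q_1=n$ is stationary exactly when $F=(N/n)z$. Multiplying the points by $\sqrt{N/n}$ turns this equation into $F=z$. We call a planar solution of $F=z$ an \emph{equilibrium}. It has $Q_1=N$, and the corresponding stationary value is $(n/N)^N\Delta(z)$. The configuration $h$ is an equilibrium, with stationary value $m_n$.

\subsection{An identity for triples}
For distinct indices $i,j,k$, let $c_{ijk}$ be the reciprocal of the circumradius of $p_i,p_j,p_k$. Thus
\[
c_{ijk}^2=4w_{ij}w_{ik}w_{jk}\,|p_{ij}\wedge p_{ik}|^2,
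\]
which vanishes exactly for collinear triples. For a symmetric bilinear form $q$, put
\[
\sigma_{ijk}(q)=q(f_{ij},f_{ik})+q(f_{ji},f_{jk})+q(f_{ki},f_{kj}).
\]

\begin{lemma}\label{triple}
If $V$ is a two-dimensional subspace containing $p_{ij}$ and $p_{ik}$, then
\[
\sigma_{ijk}(q)=\tfrac14c_{ijk}^2\tr(q|_V).
\]
\end{lemma}
\begin{proof}
Identify $V$ isometrically with $\C$. For some $\gamma\in\C$ one has $q(a,b)=\frac12\tr(q|_V)\,a\cdot b+\operatorname{Re}(\gamma ab)$ on $V$, where the dot is the Euclidean product. Since $f_{ij}=1/\overline{p_{ij}}$ and
\[
\frac1{p_{ij}p_{ik}}+\frac1{p_{ji}p_{jk}}+\frac1{p_{ki}p_{kj}}=0,
\]
the term containing $\gamma$ contributes nothing. For the Euclidean product, the cosine rule and Heron's formula give
\[
\sum_{\rm cyc}f_{ij}\cdot f_{ik}
=\tfrac12w_{ij}w_{ik}w_{jk}\sum_{\rm cyc}|p_{jk}|^2\bigl(|p_{ij}|^2+|p_{ik}|^2-|p_{jk}|^2\bigr)=\tfrac12c_{ijk}^2.\qedhere
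\]
\end{proof}

Expanding $\|F\|^2$ now gives Melnikov's identity
\begin{equation}\label{melnikov}
\|F\|^2=\sum_{i\ne j}w_{ij}+K,\qquad K=\sum_{i<j<k}c_{ijk}^2 .
\end{equation}
We also need a version with weights and a general form.

\begin{lemma}\label{weighted}
Let $v\in\R^n$ and $G_i=\sum_{j\ne i}(v_i+v_j)f_{ij}$. Then
\begin{multline}\label{identity}
\sum_{i<j}q(F_i-F_j,f_{ij})(v_i^2+v_j^2)\\
=\frac12\sum_iq(G_i,G_i)+\sum_{i<j}v_{ij}^2\Bigl(q(f_{ij},f_{ij})+\frac12\sum_{k\ne i,j}\sigma_{ijk}(q)\Bigr).
\end{multline}
\end{lemma}
\begin{proof}
Since $f_{ji}=-f_{ij}$, the left side equals
\[
\sum_i\sum_{j\ne i}q(F_i,f_{ij})(v_i^2+v_j^2)=\sum_i\sum_{j,k\ne i}q(f_{ij},f_{ik})\bigl(v_i^2+\tfrac12v_j^2+\tfrac12v_k^2\bigr).
\]
Subtract $\frac12\sum_iq(G_i,G_i)$. The coefficient of $q(f_{ij},f_{ik})$ becomes
\[
v_i^2+\tfrac12v_j^2+\tfrac12v_k^2-\tfrac12(v_i+v_j)(v_i+v_k)=\tfrac14\bigl(v_{ij}^2+v_{ik}^2+v_{jk}^2\bigr).
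\]
The terms with $j=k$ sum to $\sum_{i<j}v_{ij}^2\,q(f_{ij},f_{ij})$. Each unordered triple of distinct indices contributes $\frac12\sigma_{ijk}(q)(v_{ij}^2+v_{ik}^2+v_{jk}^2)$.
\end{proof}

At an equilibrium, $(F_i-F_j)\cdot f_{ij}=1$. With the Euclidean form, \eqref{identity} then reads
\begin{equation}\label{euclid}
(n-1)\|v\|^2=\frac12\|G\|^2+\langle v,Lv\rangle+\frac14\sum_{i<j}v_{ij}^2\sum_{k\ne i,j}c_{ijk}^2 .
\end{equation}

\section{The maximum in every degree: a global bound from a pair inequality}\label{maximum}
The argument has three steps. We first pose the problem in a space of high dimension, where an optimal configuration must satisfy a stronger second-order condition. That condition gives an inequality for each pair of points. Lemma~\ref{weighted} then adds up these inequalities and forces the configuration onto the axis.

\subsection{Necessary conditions in a larger space}
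For points $p_i=(x_i,y_i)\in\R\times\R^d$, let
\[
E(p)=\frac12\sum_i\bigl(x_i^2+\alpha|y_i|^2\bigr)-\sum_{i<j}\log|p_{ij}|=\frac12\bigl(Q_\alpha-\log\Delta\bigr).
\]
This function tends to $+\infty$ at collisions and at infinity, so it has a global minimizer. Write $S(x,y)=(x,\alpha y)$ and $e=(1,0)$. At a minimizer, $F_i=Sp_i$, or equivalently
\begin{equation}\label{first}
Lx=x,\qquad Ly=\alpha y .
\end{equation}
By \eqref{virial}, every minimizer has $Q_\alpha=N$. Hence the minimizers of $E$ are exactly the maximizers of $\Delta$ under $Q_\alpha=n$, multiplied by $\sqrt{N/n}$.

Move each $p_i$ with velocity $v_i\xi$, where $v\in\R^n$ and $\xi$ is a unit vector. The second derivative of $E$ is nonnegative at a minimizer, that is,
\begin{equation}\label{second}
(\xi\cdot S\xi)\|v\|^2-\langle v,Lv\rangle+2\sum_{i<j}w_{ij}^2v_{ij}^2(\xi\cdot p_{ij})^2\ge0 .
\end{equation}
If $d>n$, we may choose $\xi$ orthogonal to $e$ and to all the points. This gives
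\begin{equation}\label{spectral}
0\le\langle v,Lv\rangle\le\alpha\|v\|^2\qquad\text{for all }v.
\end{equation}

\subsection{The pair inequality}
For a pair with $y_i\ne y_j$, let $\rho_{k;ij}$ be the distance in $\R^d$ from $y_k$ to the line through $y_i$ and $y_j$. Put
\[
R_{ij}=2w_{ij}+\sum_{k\ne i,j}w_{ik}w_{jk}\,\rho_{k;ij}^2 .
\]

\begin{lemma}\label{pair}
Let $n\ge3$, $d>n$ and $\alpha>1$. At a minimizer of $E$, every pair with $y_i\ne y_j$ satisfies $R_{ij}<(1+\alpha)/2$.
\end{lemma}
\begin{proof}
Put $r=|p_{ij}|$, $t=2/r^2$ and $\eta=(0,y_{ij})/|y_{ij}|$. Write
\[
u=p_{ij}/r=ce+s\eta,\qquad \nu=-se+c\eta,\qquad c^2+s^2=1 .
\]
For $k\ne i,j$, decompose the position of $p_k$ relative to the midpoint as
\[
\mu_k=p_k-\tfrac12(p_i+p_j)=a_ku+b_k\nu+\zeta_k,\qquad \zeta_k\perp e,\eta .
\]
Then $|\zeta_k|=\rho_{k;ij}$. With $\omega_k=w_{ik}w_{jk}$ and sums over $k\ne i,j$, define
\[
\mathsf A=\sum_k\omega_ka_k^2,\qquad \mathsf B=\sum_k\omega_kb_k^2,\qquad \mathsf C=\sum_k\omega_k\bigl(|\zeta_k|^2+r^2/4\bigr).
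\]
Since $n\ge3$, we have $R_{ij}<t+\mathsf C$. It suffices to prove $t+\mathsf C\le(1+\alpha)/2$.

Set $D_k=|\mu_k|^2+r^2/4$. We have $p_{ik}=\frac r2u-\mu_k$ and $p_{jk}=-\frac r2u-\mu_k$, with squared lengths $D_k-ra_k$ and $D_k+ra_k$. Therefore
\[
w_{ik}+w_{jk}=2\omega_kD_k,\qquad f_{ik}-f_{jk}=r\omega_k(D_ku-2a_k\mu_k).
\]
The equation $F_i-F_j=Sp_{ij}$ becomes $Su=tu+\sum_k\omega_k(D_ku-2a_k\mu_k)$. Its components along $u$ and $\nu$ are
\begin{equation}\label{components}
c^2+\alpha s^2=t+\mathsf B+\mathsf C-\mathsf A,\qquad (\alpha-1)sc=-2\sum_k\omega_ka_kb_k .
\end{equation}
Let $v$ have $v_i=1$, $v_j=-1$ and all other entries zero. Then $\langle v,Lv\rangle=2(t+\mathsf A+\mathsf B+\mathsf C)$, which is at most $2\alpha$ by \eqref{spectral}. With the first equation in \eqref{components}, this gives
\begin{equation}\label{Abound}
2\mathsf A\le(\alpha-1)c^2 .
\end{equation}

We claim that also
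\begin{equation}\label{Bbound}
2\mathsf B\ge(\alpha-1)s^2 .
\end{equation}
By Cauchy's inequality, the second equation in \eqref{components} and \eqref{Abound} give
\[
(\alpha-1)^2s^2c^2\le4\mathsf A\mathsf B\le2(\alpha-1)c^2\,\mathsf B .
\]
This proves the claim if $c\ne0$. If $c=0$, then \eqref{Abound} forces every $a_k$ to vanish, so $w_{ik}^2=w_{jk}^2=\omega_k$. Also $\nu=-e$, and \eqref{components} gives $\langle v,Lv\rangle=2\alpha$. Inequality \eqref{second} with $\xi=e$ now reads $2-2\alpha+4\mathsf B\ge0$, which is \eqref{Bbound} again.

Finally, \eqref{components}, \eqref{Abound} and \eqref{Bbound} yield
\[
t+\mathsf C=c^2+\alpha s^2+\mathsf A-\mathsf B\le c^2+\alpha s^2+\frac{\alpha-1}2(c^2-s^2)=\frac{1+\alpha}2.\qedhere
\]
\end{proof}

\subsection{Summation over the pairs}
\begin{proposition}\label{axis}
Let $n\ge3$, $d>n$ and $\alpha\ge n-1$. Up to relabeling, the only minimizer of $E$ is $(h,0)$.
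\end{proposition}
\begin{proof}
Fix a minimizer, and use the indefinite form $q((x,y),(x',y'))=xx'-y\cdot y'$. By \eqref{first} and the relation $w_{ij}(x_{ij}^2+|y_{ij}|^2)=1$,
\[
q(F_i-F_j,f_{ij})=1-(1+\alpha)w_{ij}|y_{ij}|^2,\qquad q(f_{ij},f_{ij})=w_{ij}-2w_{ij}^2|y_{ij}|^2 .
\]
Let $V$ be a plane as in Lemma~\ref{triple}, and let $\beta$ be the squared length of the projection of $e$ onto $V$. Then $\tr(q|_V)=-2(1-\beta)$. Projection from $V$ to the $y$-coordinates multiplies squared areas by $1-\beta$. Hence
\[
\sigma_{ijk}(q)=-2w_{ij}w_{ik}w_{jk}\,|y_{ij}\wedge y_{ik}|^2 .
\]
If $y_i\ne y_j$, then $|y_{ij}\wedge y_{ik}|=|y_{ij}|\,\rho_{k;ij}$. The last bracket in \eqref{identity} therefore equals $w_{ij}-w_{ij}|y_{ij}|^2R_{ij}$.

Apply \eqref{identity} with $v$ equal to each of the $d$ coordinates of $y$, and add the results. The $y$-components of the $d$ vectors $G_i$ are the columns of the matrix
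\[
Y_i=\sum_{j\ne i}w_{ij}\,y_{ij}(y_i+y_j)^T .
\]
Their $x$-components contribute a nonnegative amount to the right side, and we discard it. Now use $\sum_{i<j}w_{ij}|y_{ij}|^2=\alpha\|y\|^2$ and $2(|y_i|^2+|y_j|^2)=|y_{ij}|^2+|y_i+y_j|^2$. We obtain
\begin{equation}\label{sum}
(\alpha-n+1)\|y\|^2+\sum_{\substack{i<j\\ y_i\ne y_j}}w_{ij}|y_{ij}|^4\Bigl(\frac{1+\alpha}2-R_{ij}\Bigr)+\frac{(1+\alpha)T-\|Y\|^2}2\le0,
\end{equation}
where $T=\sum_{i<j}w_{ij}|y_{ij}|^2|y_i+y_j|^2$.

It remains to bound $\|Y\|$. Put $Z_i=y_iy_i^T$. Since $Ly=\alpha y$,
\[
Y_i=(LZ)_i+(Ly)_i\,y_i^T-y_i\,(Ly)_i^T=(LZ)_i .
\]
By \eqref{spectral} we have $L^2\le\alpha L$. Also $Z_i-Z_j$ is the symmetric part of $y_{ij}(y_i+y_j)^T$, so its norm is at most $|y_{ij}|\,|y_i+y_j|$. Thus
\[
\|Y\|^2\le\alpha\langle Z,LZ\rangle=\alpha\sum_{i<j}w_{ij}|Z_i-Z_j|^2\le\alpha T .
\]

The first and last terms in \eqref{sum} are therefore nonnegative. By Lemma~\ref{pair}, every summand of the middle term is positive. Hence that sum is empty, all $y_i$ are equal, and $\alpha y=Ly=0$. The equation $Lx=x$ is now \eqref{stieltjes}.
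\end{proof}

\subsection{Below the threshold: instability}
At the equilibrium $h$, the map $v\mapsto G$ of Lemma~\ref{weighted} sends $\R^n$ into $\R^n$, and its image satisfies $\sum_iG_i=0$. So it has a nonzero kernel. All triples are collinear, and \eqref{euclid} gives
\begin{equation}\label{top}
\langle v,Lv\rangle=(n-1)\|v\|^2\qquad\text{at $h$, for some }v\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha\ge n-1$. Adding zero coordinates does not change $E$. Proposition~\ref{axis} therefore shows that $(h,0)$ is the only minimizer for every $d\ge1$, up to relabeling. Rescaling gives the first row of Table~\ref{tab:sharp}, and \eqref{schur} follows by homogeneity.

Let $1\le\alpha<n-1$. Take $v$ as in \eqref{top} and $\xi\perp e$. At $(h,0)$ the left side of \eqref{second} is $(\alpha-n+1)\|v\|^2<0$. So $(h,0)$ is not a minimizer, and $M_n(\alpha)>m_n$. A collinear configuration with $Q_\alpha=n$ has $Q_1\le n$. Centering it and rotating it onto the axis preserves $\Delta$ and does not increase $Q_1$. By \eqref{schur} its product is at most $m_n$, so it is not a maximizer.
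\end{proof}

\section{The least stationary value: a reverse inequality}\label{minimum}
\subsection{Orthogonal polynomials of a configuration}
Let $z_1,\dots,z_n\in\C$ be distinct. Identify a polynomial of degree less than $n$ with its vector of values in $\C^n$, with the standard Hermitian product. Orthogonalizing $1,z,\dots,z^{n-1}$ gives monic polynomials $P_0,\dots,P_{n-1}$. Put $\varepsilon_k=P_k/\|P_k\|$ and $a_k=\|P_k\|/\|P_{k-1}\|$. The Vandermonde determinant gives $\Delta=\prod_k\|P_k\|^2$, and $\|P_0\|^2=n$. Hence
\begin{equation}\label{product}
\frac{\Delta(z)}{\Pi_n}=\prod_{k=1}^{n-1}\Bigl(\frac{a_k^2}{n-k}\Bigr)^{n-k}.
\end{equation}
The exponents sum to $N$.

In the basis $(\varepsilon_k)$, multiplication by $z$ has the numbers $a_k$ on its subdiagonal. Its squared Frobenius norm is $Q_1$, so $\sum a_k^2\le Q_1$. The weighted arithmetic-geometric mean inequality gives the elementary upper bound
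\begin{equation}\label{upper}
\Delta(z)\le\Pi_n\,\bigl(Q_1(z)/N\bigr)^N .
\end{equation}
For a lower bound we use an operator that lowers the degree instead.

\subsection{The reverse inequality and its equality case}
In the plane, $\overline{F_i}=\sum_{j\ne i}(z_i-z_j)^{-1}$. This equals $P''(z_i)/(2P'(z_i))$ for the monic polynomial $P$ with roots $z_1,\dots,z_n$.

\begin{proposition}\label{reverse}
For any $n\ge2$ distinct complex numbers, with $K$ as in \eqref{melnikov},
\[
\Delta(z)\ge\Pi_n\Bigl(\frac N{2\|F\|^2-K}\Bigr)^N\ge\Pi_n\Bigl(\frac N{2\|F\|^2}\Bigr)^N .
\]
The first and last expressions are equal if and only if $z$ is similar to $h$, up to relabeling.
\end{proposition}
\begin{proof}
Define an operator on $\C^n$ by
\[
(Bg)_i=\sum_{j\ne i}\frac{g_i-g_j}{z_i-z_j}.
\]
Its diagonal entries are $\overline{F_i}$, and its other entries are $-1/z_{ij}$. By \eqref{melnikov}, its squared Frobenius norm is $2\|F\|^2-K$.

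Write $s_l=\sum_jz_j^l$. For $1\le k\le n-1$,
\[
(Bz^k)_i=\sum_{l=0}^{k-1}z_i^{k-1-l}(s_l-z_i^l)=(n-k)z_i^{k-1}+\sum_{l=1}^{k-1}s_lz_i^{k-1-l}.
\]
Also $B$ annihilates constants. Thus $BP_k-(n-k)P_{k-1}$ has degree less than $k-1$. In the basis $(\varepsilon_k)$, the entry of $B$ in position $(k-1,k)$ is therefore $(n-k)/a_k$. By \eqref{product} and the weighted mean inequality,
\begin{equation}\label{chain}
\Bigl(\frac{\Pi_n}{\Delta(z)}\Bigr)^{1/N}\le\frac1N\sum_{k=1}^{n-1}\frac{(n-k)^2}{a_k^2}\le\frac{2\|F\|^2-K}N .
\end{equation}
Since $K\ge0$, both inequalities of the proposition follow.

The quantity $\Delta\|F\|^{2N}$ is invariant under similarities, and $h$ gives equality throughout. Conversely, equality forces $K=0$, so we may assume that $z$ is real and centered. Equality in the second step of \eqref{chain} means that all other entries of $B$ in the basis $(\varepsilon_k)$ vanish. In particular, $B^*\varepsilon_0$ is a multiple of $\varepsilon_1$, and hence of $z$. The column sums of $B$ in the standard basis are $2F_j$, so $F=\lambda z$. By \eqref{virial}, $\lambda>0$. After scaling, this is \eqref{stieltjes}.
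\end{proof}

\begin{proof}[Proof of Theorem~\ref{least}]
An equilibrium has $\|F\|^2=Q_1=N$. Proposition~\ref{reverse} gives
\[
\Delta(z)\ge\Delta(h)\Bigl(1-\frac K{2N}\Bigr)^{-N}\ge\Delta(h)\,e^{K/2}.
\]
If $\Delta(z)=\Delta(h)$, then $z$ is similar to $h$. Both are centered and have $Q_1=N$, so they differ by a rotation and a relabeling. Rescale to $Q_1=n$.
\end{proof}

\subsection{The fastest instability}
In suitable units, identical point vortices move according to $\dot z=\mathrm iF$. An equilibrium then rotates rigidly with angular velocity one. Its \emph{growth rate} is the largest real part of an eigenvalue of the linearized motion in the rotating frame.

\begin{proposition}\label{growth}
For $n\ge3$, every equilibrium has growth rate at most $\sqrt{n(n-2)}$. Equality holds exactly for $h$, up to rotation and relabeling.
\end{proposition}
\begin{proof}
Put $(Av)_i=\sum_{j\ne i}v_{ij}/z_{ij}^2$. The linearized equation is $\dot v=-\mathrm i(v+\overline{Av})$. Since $A$ is complex symmetric, it follows that $\ddot v=(A^*A-I)v$. Each eigenvalue thus has square $\tau^2-1$, where $\tau$ is a singular value of $A$.

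Let $\Lambda$ be the largest eigenvalue of $L$. By Cauchy's inequality,
\[
|u^TAv|\le\sum_{i<j}w_{ij}|u_{ij}||v_{ij}|\le\Lambda\|u\|\|v\|,
\]
so $\tau\le\Lambda$. Identity \eqref{euclid} gives $\Lambda\le n-1$, which proves the bound.

If the configuration is not collinear, every pair belongs to a triple with $c_{ijk}>0$. An eigenvector for $\Lambda$ is not constant, so \eqref{euclid} gives $\Lambda<n-1$. A collinear equilibrium is a rotation of $h$ by \eqref{stieltjes}. At $h$ we have $A=L$, and $\Lambda=n-1$ by \eqref{top}. If $v_0$ is a corresponding real eigenvector and $v=(a+\mathrm ib)v_0$, then $\dot a=-(n-2)b$ and $\dot b=-na$. The eigenvalues of this system are $\pm\sqrt{n(n-2)}$.
\end{proof}

\section{Intermediate values: symmetric minimizers}\label{between}
We produce equilibria by prescribing the number of points on an axis of symmetry. A continuum version of this constrained problem occurs in the study of real random matrices \cite{gptw}. Only elementary comparisons are needed here.

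For a finite planar set put $\mathcal E=Q_1-\log\Delta$. Its critical points among $n$-point sets are the equilibria, and the associated stationary value is $(n/N)^Ne^{N-\mathcal E}$. For $0\le k\le n$ with $k\equiv n\pmod2$, consider the $n$-point sets that are invariant under conjugation and have exactly $k$ real points. A nonreal point that approaches the axis collides with its conjugate. Hence $\mathcal E$ attains a minimum $\mathcal E_k$ in this class. The gradient at a minimizer is symmetric under conjugation, so it is tangent to the class and must vanish. Thus each $\mathcal E_k$ is attained at an equilibrium. Let $k_0\in\{0,1\}$ be the least admissible $k$.

\begin{lemma}\label{steps}
Let $n\ge3$ and $b_n=\binom n2-\log\Pi_n$. Then $\mathcal E_{k+2}\le\mathcal E_k+13n$ for $k\le n-2$, and
\[
b_n\le\min\mathcal E\le\mathcal E_{k_0}\le b_n+n(1+\log n).
\]
\end{lemma}
\begin{proof}
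In \eqref{euclid}, take $v$ to be the $i$th coordinate vector. Then $G_i=F_i=z_i$, so every equilibrium has $|z_i|^2\le2(n-1)$. Its squared distances are thus at most $8n$. Deleting a conjugate pair from a minimizer for $\mathcal E_k$ increases $\mathcal E$ by at most $(2n-3)\log(8n)$.

By Chebyshev's theorem, a real monic polynomial of degree $l$ has modulus at least $n^{l/2}$ somewhere in $[-2\sqrt n,2\sqrt n]$. So a real point can be added to a symmetric $l$-point set with an increase in $\mathcal E$ of at most $4n-l\log n$. Doing this for $l=n-2$ and $l=n-1$ gives
\[
\mathcal E_{k+2}\le\mathcal E_k+(2n-3)\log8+8n\le\mathcal E_k+13n .
\]

The bound $\min\mathcal E\ge b_n$ is \eqref{upper} at $Q_1=N$. For the last bound, start with the empty set or with $\{0\}$, according to the parity of $n$. Both have $\mathcal E=0=b_0=b_1$. Suppose that a symmetric set of $l\le n-2$ points has been chosen, with monic polynomial $P$. Adding $\zeta$ and $\bar\zeta$ multiplies $\Delta$ by $|P(\zeta)|^4|\zeta-\bar\zeta|^2$. By Jensen's formula, the geometric mean of this factor on the circle $|\zeta|^2=l+1$ is at least $(l+1)^{2l+1}$. For a suitable nonreal $\zeta$, the increase in $\mathcal E$ is therefore at most $2(l+1)-(2l+1)\log(l+1)$. This exceeds $b_{l+2}-b_l$ by
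\[
1+(l+2)\log(l+2)-l\log(l+1)\le2+2\log n .
\]
There are at most $n/2$ such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
The values $M_n$ and $m_n$ correspond to the levels $\min\mathcal E$ and $\mathcal E_n$. In the sequence $\min\mathcal E,\mathcal E_{k_0},\mathcal E_{k_0+2},\dots,\mathcal E_n$ of critical levels, no upward step exceeds $n(13+\log n)$. Every level between the first and last terms is thus within that distance of a term. This proves the first assertion.

Since $\log\Pi_n=N\log n-N/2+O(n\log n)$, we have $m_n^{1/N}\to e^{-1/2}$. Lemma~\ref{steps} gives $e^{-n(1+\log n)}\le M_n/(2^Nm_n)\le1$, so $M_n^{1/N}\to2e^{-1/2}$. All stationary values lie in $[m_n,M_n]$ by Theorem~\ref{least}. The second assertion follows because $n\log n=o(N)$.
\end{proof}

\section{Conclusion}\label{conclusion}
The Hermite configuration is stationary for every form $x^2+\alpha y^2$, and it is extremal at both ends of this family. For $\alpha\ge n-1$ it is the unique global maximizer, and this range is exact. By uniqueness and compactness, the maximizers converge to it as $\alpha$ increases to $n-1$, so the optimal configuration leaves the line without a jump. For $\alpha=1$ it has the least stationary value and the fastest instability. On the scale $\Delta^{1/N}$, the other stationary values fill the whole interval up to the maximum as $n$ grows.

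These results do not give the exact value of $M_n(\alpha)$ for $\alpha<n-1$. In particular, Mordell's original maximum remains unknown for $n\ge10$. Nor do they decide whether the number of equilibria, up to rotation, is finite for every $n$.

\begin{thebibliography}{99}\small
\bibitem{abcop} S. Ahmed, M. Bruschi, F. Calogero, M. A. Olshanetsky and A. M. Perelomov, Properties of the zeros of the classical polynomials and of the Bessel functions, \emph{Nuovo Cimento B} 49 (1979), 173--199.
\bibitem{aref} H. Aref, P. K. Newton, M. A. Stremler, T. Tokieda and D. L. Vainchtein, Vortex crystals, \emph{Adv. Appl. Mech.} 39 (2003), 1--79.
\bibitem{bm} S. Burer and R. D. C. Monteiro, A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization, \emph{Math. Program.} 95 (2003), 329--357.
\bibitem{connelly} R. Connelly, Rigidity and energy, \emph{Invent. Math.} 66 (1982), 11--33.
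\bibitem{fs} J.-C. Faug\`ere and J. Svartz, Solving polynomial systems globally invariant under an action of the symmetric group and application to the equilibria of $N$ vortices in the plane, \emph{Proc. ISSAC 2012}, 170--178.
\bibitem{fishman} S. Fishman, G. De Chiara, T. Calarco and G. Morigi, Structural phase transitions in low-dimensional ion crystals, \emph{Phys. Rev. B} 77 (2008), 064111.
\bibitem{gptw} L. C. Garc\'ia del Molino, K. Pakdaman, J. Touboul and G. Wainrib, The real Ginibre ensemble with $k=O(n)$ real eigenvalues, \emph{J. Stat. Phys.} 163 (2016), 303--323.
\bibitem{gss} J. Garza-Vargas, N. Srivastava and Z. Stier, Finite free information inequalities, arXiv:2602.15822.
\bibitem{jxy} X. Ji, T. Xu and W. Yu, Optimal configurations for Mordell's problem, arXiv:2611.03088.
\bibitem{melnikov} M. S. Melnikov, Analytic capacity: discrete approach and curvature of measure, \emph{Sb. Math.} 186 (1995), 827--846.
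\bibitem{mordell} L. J. Mordell, On a discriminant inequality, \emph{Canad. J. Math.} 12 (1960), 699--704.
\bibitem{oai} OpenAI, Triangular minimality for planar Coulomb renormalized energy, preprint, 2026.
\bibitem{ss} E. Sandier and S. Serfaty, 2D Coulomb gases and the renormalized energy, \emph{Ann. Probab.} 43 (2015), 2026--2083.
\bibitem{schiffer} J. P. Schiffer, Phase transitions in anisotropically confined ionic crystals, \emph{Phys. Rev. Lett.} 70 (1993), 818--821.
\bibitem{schur} I. Schur, \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten, \emph{Math. Z.} 1 (1918), 377--402.
\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{wang} J. Wang, The five-point case of Mordell's discriminant inequality, arXiv:2610.00358.
\bibitem{qwang} Q. Wang, Relative periodic solutions of the $N$-vortex problem via the variational method, arXiv:1804.08320.
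\bibitem{xdy} T. Xu, G. Dou and W. Yu, On the five-point case of Mordell's problem, arXiv:2610.12504.
\end{thebibliography}
\end{document}
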